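\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\twr}{twr}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathcal{Z}}

\title{Gowers' Lower Bound for the Regularity Lemma, Layer by Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers showed that the number of parts needed in Szemer\'edi's regularity lemma is a tower of twos whose height is a power of $1/\e$, and Moshkovitz and Shapira later found a short proof. We give a simpler one. Our graph is a chain of disjoint layers, each joined to the next according to an error-correcting code, and its analysis amounts to counting one set of triples in two ways.
\end{abstract}

\section{Introduction}

The regularity lemma of Szemer\'edi splits the vertices of any graph into boundedly many parts, most pairs of which look random. To state it, write $d(A,B)$ for the fraction of pairs in $A\times B$ that are adjacent. The pair $(A,B)$ is \emph{$\e$-regular} if $|d(A',B')-d(A,B)|\le\e$ whenever $A'\subseteq A$ and $B'\subseteq B$ have sizes $|A'|\ge\e|A|$ and $|B'|\ge\e|B|$. An \emph{equipartition} of \emph{order} $k$ is a partition $\Z$ of the vertex set into $k$ nonempty parts whose sizes differ by at most one. It is \emph{$\e$-regular} if at most $\e k^2$ of the pairs in $\Z\times\Z$ fail to be $\e$-regular.\footnote{As in \cite{MS}, the two parts in a pair may coincide. The way in which edges between overlapping sets are counted plays no role below.}

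\begin{theo}[Szemer\'edi \cite{Sz}]
For each $\e>0$ there is a least integer $M(\e)$ such that all graphs admit $\e$-regular equipartitions of order at most $M(\e)$.
\end{theo}

Put $\twr(0)=1$ and $\twr(h+1)=2^{\twr(h)}$, and round non-integer heights down. Szemer\'edi's argument gives $M(\e)\le\twr(O(1/\e^5))$, and Gowers \cite{Gowers} proved that a tower cannot be avoided. He obtained height of order $\log(1/\e)$ by a short induction, and height of order $1/\e^{1/16}$ by a much harder argument. Conlon and Fox \cite{CF} raised the height to order $1/\e$. Fox and Lov\'asz \cite{FL} raised it to order $1/\e^2$, which is tight for a variant of the lemma. The simplest earlier proof of a polynomial height that we know of is due to Moshkovitz and Shapira \cite{MS}, who showed how to run Gowers' short induction for polynomially many steps.

All these constructions superimpose many graphs on a single vertex set, one for each level in a sequence of nested partitions. Much of the work then goes into showing that the irregularity created at one level is not cancelled by the other levels. Our observation is that the levels may be placed on \emph{disjoint} sets of vertices, where they cannot interfere with each other. Each level then occupies only a polynomially small fraction of the vertices, but this is affordable when one aims for a polynomial height. As a result we need no edge weights, no random rounding and no cancellation estimate. The error in our induction also does not grow from one step to the next.

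We keep from \cite{Gowers,MS} the induction over levels, and the idea of letting $m$ classes at one level tell apart $2^{\Omega(m)}$ classes at the next. Lemma~\ref{lemma:code} below takes the place of their balanced bipartitions. Our rule for joining two levels is one-sided, as is the rule in Garbe and Hladk\'y's adaptation \cite{GH} of \cite{MS}. Classes of vertices with equal neighborhoods have also been used before to bound the order of regular partitions from below; see, for example, Terry \cite{Terry}. None of the bounds in this note improves on \cite{FL}; the contribution is the proof.

Given $\e$ and an equipartition $\Z$ of order $k$, call a part $Z$ \emph{good} if $(Z,Z')$ is $\e$-regular for all but at most $\e k$ parts $Z'\in\Z$. Following \cite{MS}, we say that $\Z$ is \emph{$\e$-nice} if all its parts are good, and we let $M'(\e)$ be the analogue of $M(\e)$ for $\e$-nice equipartitions. The main theorem of \cite{MS} is that $M'(\e)\ge\twr(c/\e^{1/2})$ for some $c>0$ and all $0<\e<c$, from which a height of order $1/\e^{1/6}$ is deduced for $M(\e)$. To treat $M$ and $M'$ together, call $\Z$ \emph{almost $\e$-nice} if at most $\e k$ of its parts are not good. Every $\e^2$-regular equipartition is almost $\e$-nice, since otherwise more than $\e^2k^2$ of its pairs would fail to be $\e$-regular, and hence fail to be $\e^2$-regular. The following theorem therefore implies both bounds of \cite{MS}, with better exponents.

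\begin{theo}\label{theo:main}
For every $0<\e\le 1/1800$ there is a graph all of whose almost $\e$-nice equipartitions have order at least $\twr(1/(600\e))$. In particular, both $M'(\e)$ and $M(\e^2)$ are at least $\twr(1/(600\e))$.
\end{theo}

We prove Theorem~\ref{theo:main} in Section~\ref{sec:proof}. In Section~\ref{sec:fold} we note that a small change in the construction squares the height.

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{A preliminary lemma}

We need only the standard greedy construction of a binary code \cite{Gilbert}.

\begin{lemma}\label{lemma:code}
If $m$ is a positive multiple of $8$, then there are $2^{m/8}$ subsets of $[m]$, any two of which have symmetric difference of size greater than $m/4$.
\end{lemma}

\begin{proof}
Choose the sets one at a time. The number of subsets of $[m]$ ruled out by each choice is
$$
\sum_{i\le m/4}\binom mi\le 3^{m/4}\sum_{i=0}^m\binom mi3^{-i}=\left(\frac{2^{16}}{3^6}\right)^{m/8}\le 2^{7m/8}\;,
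$$
so at least $2^{m/8}$ choices can be made.
\end{proof}

\subsection{The construction}\label{subsec:construction}

Let $s=\lfloor 1/(600\e)\rfloor\ge3$, and define $m_1=64$ and $m_{r+1}=2^{m_r/8}$. These are increasing powers of two. We have $m_3=2^{32}$, and it follows by induction that $m_r\ge2400\twr(r)$ for all $r\ge3$. Let $N$ be any positive multiple of $m_s$.

The graph $G$ has $n=sN$ vertices, arranged in disjoint \emph{layers} $V_1,\ldots,V_s$ of size $N$. Divide each layer $V_r$ into $m_r$ \emph{classes} of equal size, numbered $1,\ldots,m_r$. For each $r<s$, take subsets $S_1,\ldots,S_{m_{r+1}}$ of $[m_r]$ as in Lemma~\ref{lemma:code}, and join the $j$th class of $V_{r+1}$ completely to the $i$th class of $V_r$ whenever $i\in S_j$. There are no other edges.

Say that a vertex $x$ \emph{separates} $y$ and $y'$ if it is adjacent to exactly one of them. We will use three properties of $G$, all immediate from its definition.
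\begin{enumerate}
\item[(a)] Vertices in the same class of $V_r$ have the same neighbors in $V_{r+1}$.
\item[(b)] Any two vertices in different classes of $V_{r+1}$ are separated by more than $N/4$ vertices of $V_r$.
\item[(c)] $600\e n\le N\le1200\e n$.
\end{enumerate}

\subsection{Proof of correctness}\label{subsec:correctness}

Fix an almost $\e$-nice equipartition $\Z$ of $G$, of order $k$. Each part has between $n/(2k)$ and $2n/k$ vertices, so a collection of at most $\e k$ parts covers at most $2\e n$ vertices. Call a vertex of $V_r$ \emph{light} if the class $X$ of $V_r$ and the part $Z\in\Z$ that contain it satisfy
$$
|X\cap Z|<\e|Z|\;,
$$
and let $L_r$ be the set of light vertices of $V_r$.

\begin{lemma}\label{lemma:main}
For every $1\le r\le s$ we have $|L_r|\le64\e n$.
\end{lemma}

Before proving the lemma, let us see why it suffices.

\begin{proof}[Proof of Theorem \ref{theo:main}]
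By Lemma~\ref{lemma:main} and (c), some vertex of $V_s$ is not light. Its class $X$ and its part $Z$ satisfy
$$
\frac{\e n}{2k}\le\e|Z|\le|X|=\frac{N}{m_s}\le\frac{1200\e n}{m_s}\;.
$$
Hence $k\ge m_s/2400\ge\twr(s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
We use induction on $r$. As $V_1$ has $64$ classes, each part $Z$ contains at most $64\e|Z|$ vertices of $L_1$. Summing over the parts settles the case $r=1$.

Assume the bound for some $r<s$. Fix a good part $Z$ and put $L=L_{r+1}\cap Z$. We will show that $|L|\le17\e|Z|$. Since the parts that are not good cover at most $2\e n$ vertices, this gives $|L_{r+1}|\le17\e n+2\e n\le 64\e n$, as required.

Let $U$ be the set of vertices in $V_r\setminus L_r$ whose part forms an $\e$-regular pair with $Z$. By the induction hypothesis, the goodness of $Z$ and (c),
$$
|V_r\setminus U|\le64\e n+2\e n\le N/8\;.
$$
Let $T$ be the number of triples $(x,y,y')\in U\times L\times L$ in which $x$ separates $y$ and $y'$.

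Each $y\in L$ is light, so fewer than $\e|Z|$ vertices of $L$ lie in its class. If $y'$ is any of the remaining vertices of $L$, then by (b) at least $N/4-N/8$ vertices of $U$ separate $y$ and $y'$. Thus
\begin{equation}\label{eq:lower}
T\ge|L|\,\bigl(|L|-\e|Z|\bigr)\,N/8\;.
\end{equation}

Now fix $x\in U$, with class $X$ and part $Z'$, and let $B$ be the set of neighbors of $x$ in $L$. Since $x$ is not light, the set $A=X\cap Z'$ has size at least $\e|Z'|$. By (a), $A$ is completely joined to $B$ and has no edges to $L\setminus B$. The densities $1$ and $0$ cannot both be within $\e$ of $d(Z',Z)$, so the $\e$-regularity of $(Z',Z)$ forces one of $B$ and $L\setminus B$ to have size less than $\e|Z|$. Hence $x$ lies in $2|B||L\setminus B|\le2\e|Z||L|$ of the triples, and
\begin{equation}\label{eq:upper}
T\le2\e|Z||L|\,N\;.
\end{equation}
Comparing (\ref{eq:lower}) with (\ref{eq:upper}), we find that either $L$ is empty or $|L|-\e|Z|\le16\e|Z|$. In both cases $|L|\le17\e|Z|$.
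\end{proof}

\section{A taller tower}\label{sec:fold}

The argument of Section~\ref{subsec:correctness} relies on (a)--(c), but does not require non-consecutive layers to be disjoint. Reusing vertices gives the following bound, which for $M(\e)$ matches the height obtained in \cite{CF}.

\begin{theo}
There is a constant $c>0$ such that $M'(\e)$ and $M(\e^2)$ are both at least $\twr(c/\e^2)$ for every $0<\e\le1/1800$.
\end{theo}

\begin{proof}
Let $q$ be the largest odd integer not exceeding $1/(600\e)$, so that $q\ge3$ and $q\ge1/(1200\e)$. Let $u_1,\ldots,u_s$ be the sequence of vertices visited by an Euler tour of $K_q$, where now $s=\binom q2+1$. With $m_r$ and $N$ defined as before, take disjoint sets $W_1,\ldots,W_q$ of size $N$, so that $n=qN$, and put $V_r=W_{u_r}$. For each $r$ separately, divide $V_r$ into $m_r$ classes of equal size. Join $V_r$ to $V_{r+1}$ by the rule of Section~\ref{subsec:construction}.

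The tour uses each pair $\{W_u,W_v\}$ only once, so these rules do not conflict, and (a)--(c) hold. Section~\ref{subsec:correctness} applies unchanged, with $L_r$ defined by the classes chosen for the index $r$. Every almost $\e$-nice equipartition therefore has order at least $\twr(s)$, and $s\ge q^2/3\ge c/\e^2$ for $c=1/(3\cdot1200^2)$.
\end{proof}

\end{document}
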